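\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=black,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sqL}{\mathcal{L}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title[Shortcut Laakso spaces in coordinates]{Shortcut Laakso spaces in coordinates: a short proof of a theorem of Bate and Wald}
\author{Claude}
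\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $s>2$, Bate and Wald constructed a purely PI unrectifiable Lipschitz differentiability space of Hausdorff dimension $s$ and analytic dimension $1$, whose Banach space valued differentiability is governed by the uniform convexity of the target.
We give a short proof of their theorem in full.
Our space is a subset of $c_0$ given by an explicit formula.
Differentiability follows from Pisier's martingale inequality, applied to the derivative along lines, and all the non-differentiable maps are obtained by integrating dyadic martingales.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cheeger \cite{Che99} proved a version of Rademacher's theorem for \emph{PI spaces}, the complete doubling metric measure spaces with a Poincar\'e inequality.
Spaces in which his conclusion holds are called \emph{Lipschitz differentiability spaces} (LDS), or $Y$-LDS if it holds for maps into a Banach space $Y$.
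By Cheeger and Kleiner \cite{CK09}, a PI space is a $Y$-LDS for every $Y$ with the Radon-Nikodym property (RNP).
Conversely, by Bate and Li \cite{BL18} and Eriksson-Bique \cite{EB19}, a space which is a $Y$-LDS for all such $Y$ is PI rectifiable.

Real valued differentiability does not suffice for this converse: Schioppa \cite{Sch16} found a purely PI unrectifiable $\ell_2$-LDS, of analytic dimension $3$.
Bate and Wald then lowered the dimension to $1$, settling \cite[(Q1)]{Sch16}, and showed how differentiability can depend on the target.
The purpose of this article is to give a simpler proof of their result.

\begin{thm}[{Bate and Wald \cite[Theorem 1.1]{BW25}}]\label{thm:main}
For each $s\in(2,\infty)$ there exists a compact $s$-Ahlfors-David regular metric measure space $(\sqL,d,\mu)$ such that:
\begin{enumerate}[(i)]
\item $\sqL$ is purely PI unrectifiable;
\item $\sqL$ is a $Y$-LDS whenever $Y$ is $q$-uniformly convex and $2\leq q<s$;
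\item for $s<q<\infty$, every measurable subset of $\sqL$ which is an $\ell_q$-LDS is null;
\item for non-superreflexive $Y$, every measurable subset of $\sqL$ which is a $Y$-LDS is null;
\item the analytic, Nagata and Lipschitz dimensions of $\sqL$ equal $1$, the least value possible for a purely PI unrectifiable LDS of non-zero measure;
\item $\sqL$ has a biLipschitz embedding into $L^1([0,1])$, while every measurable subset of $\sqL$ with a David-Semmes regular (for instance, biLipschitz) map into a Banach space with RNP is null.
\end{enumerate}
\end{thm}

The geometric idea is that of \cite{BW25}.
One starts from a Laakso space \cite{Laa00}, contracts the distance across small \emph{shortcuts} in the manner of Le Donne, Li and Rajala \cite{LLR17}, and shows that a Lipschitz map into a sufficiently convex space has negligible jumps across most of them.
Our space is a variant of the one in \cite{BW25}, and no result of that paper is used.
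We do not recover its general theory of shortcut metric spaces, which Theorem \ref{thm:main} does not need.
The proof is simplified in three ways.

\subsection{Coordinates}
In \cite{BW25} the distance is an infimum over chains of shortcuts, and its properties are extracted from an analysis of almost optimal chains.
We write down a map into $c_0$ instead, and put the shortcuts in disjoint blocks of scales.
A ball is then comparable to a union of at most two product sets, joined by one shortcut.
A single diameter estimate, Lemma \ref{lemma:diam}, is behind both Ahlfors-David regularity and the Lipschitz dimension.
Shortcuts in different blocks give independent events, so the classical Borel-Cantelli lemma applies.

\subsection{Quantitative differentiation}
Bate and Wald bound the jumps of a Lipschitz map $f$ by combining energy minimising approximations of $f$, a device going back to \cite{Sch16}, with a capacity estimate.
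They point out that their argument is modelled on Pisier's martingale inequality \cite{Pis75}.
Our main observation is that this inequality can be used directly.
We differentiate $f$ along the lines of the space and average the derivative over the Cantor set which labels these lines.
The jump across a shortcut of the $k$-th block sees only the $k$-th difference of the resulting martingale; see Theorem \ref{thm:jumps}.
The bound comes from averaging over curves through wormholes, as in Laakso's proof of the Poincar\'e inequality, but neither that inequality nor Cheeger's theorem is needed for (ii).
Direct differentiation arguments for related spaces without shortcuts appear in \cite{CPS22,Gar19}.

\subsection{Non-differentiable maps}
One formula turns a bounded dyadic martingale into an almost nowhere differentiable Lipschitz map.
It adapts the construction of maps on diamond graphs from trees in Banach spaces, due to Johnson and Schechtman \cite{JS09} and Ostrovskii \cite{Ost11}.
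For $\ell_q$ it gives a sum of tent functions, much as in \cite{BW25}.
For non-superreflexive targets it needs only James's finite trees, in place of the embeddings of bundle graphs \cite{Swi18} used in \cite{BW25}.
Item (i) then follows from (iii) and \cite{CK09}, with no study of curve fragments.

The embedding into $L^1$ is deduced from \cite{CK13}, as in \cite{BW25}.
The non-embedding statement in (vi) is a short volume comparison.
Its biLipschitz case is also covered by recent general work of Caama\~no, Eriksson-Bique and Soultanis \cite{CES26}.

\section{Preliminaries}

\subsection{General notation}
Metric measure spaces are separable and carry Radon measures.
Balls $B(x,r)$ are closed, and $B(A,r):=\{x\colon d(x,A)\leq r\}$.
We write $a\lesssim b$ if $a\leq Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$.
The constant $C$ may depend on $s$ and on the exponent, Banach space and map under consideration, but never on a point or a scale.
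A space is \emph{$s$-Ahlfors-David regular} ($s$-ADR) if $\mu(B(x,r))\sim r^s$ for $r$ up to its diameter.
In such a space the Lebesgue differentiation theorem holds for Bochner integrable maps \cite[Section 3.4]{HKST15}.

\subsection{Lipschitz differentiability spaces and PI rectifiability}
For a map $F$ into a Banach space, let
\[\Lip(F;x):=\limsup_{y\to x}\frac{\|F(y)-F(x)\|}{d(x,y)},\]
understood as $0$ at isolated points.
A space $(X,d,\mu)$ is a \emph{$Y$-LDS} if almost all of it is covered by countably many \emph{charts} $(U,\varphi)$.
This means that $U$ is measurable, $\varphi\colon X\to\R^n$ is Lipschitz, $n\geq0$, and for each Lipschitz $f\colon X\to Y$ and a.e.\ $x\in U$ exactly one linear map $D\colon\R^n\to Y$ satisfies $\Lip(f-D\circ\varphi;x)=0$.
An LDS is an $\R$-LDS, and it has \emph{analytic dimension} $n$ if its charts of positive measure map to $\R^n$.

We call $X$ \emph{purely PI unrectifiable} if there is no measurable $E\subseteq X$ of positive measure with a biLipschitz embedding $\iota$ into a PI space $(Z,d_Z,\omega)$ such that $\iota_\#(\mu|_E)\ll\omega$.
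We use two general theorems.

\begin{thm}[{\cite[Theorem 1.5]{CK09}}]\label{thm:CK}
If $Y$ has RNP, then every PI space is a $Y$-LDS.
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{LN05}}]\label{thm:LN}
Let $E$ be a subset of a metric space $Z$ and suppose that $E$ is a doubling metric space.
Then each Lipschitz map from $E$ to a Banach space has a Lipschitz extension to $Z$.
\end{thm}

\subsection{Banach spaces}
If $Y$ has RNP, each Lipschitz curve in $Y$ is differentiable a.e.\ and is the integral of its derivative.
For $q\geq2$, the space $Y$ is \emph{$q$-uniformly convex} if, for some $K>0$,
\begin{equation}\label{eq:convex}
\Big\|\frac{a+b}{2}\Big\|^q+\frac1{K^q}\Big\|\frac{a-b}{2}\Big\|^q\leq\frac{\|a\|^q+\|b\|^q}{2},\qquad a,b\in Y.
\end{equation}
This is equivalent to having a modulus of convexity of power type $q$ \cite[Proposition 10.31]{Pis16}.
Such spaces are reflexive and so have RNP.
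We recall Pisier's inequality with its proof.

\begin{lemma}[\cite{Pis75}]\label{lemma:Pisier}
Suppose $Y$ satisfies \eqref{eq:convex} and $(g_k)_{k\geq0}$ is a martingale with values in the unit ball of $Y$.
Then $\sum_{k\geq1}\|g_k-g_{k-1}\|_{L^q}^q\leq(2K)^q/2$.
\end{lemma}
\begin{proof}
By Jensen's inequality, $\|g_{k-1}\|_{L^q}\leq\|(g_k+g_{k-1})/2\|_{L^q}$.
Integrating \eqref{eq:convex} therefore gives
$2(2K)^{-q}\|g_k-g_{k-1}\|_{L^q}^q\leq\|g_k\|_{L^q}^q-\|g_{k-1}\|_{L^q}^q$, and the right hand side telescopes.
\end{proof}

The next statement is the finite tree property, written in terms of the half-differences of siblings in a tree contained in the unit ball.

\begin{thm}[{James \cite{Jam72}; see also \cite[Chapter 11]{Pis16}}]\label{thm:James}
Let $Y$ be non-superreflexive.
There is $c>0$ such that, for each $n\in\N$, there are maps $u_j\colon\{-1,1\}^{j-1}\to Y$, $1\leq j\leq n$, with $c\leq\|u_j\|\leq1$ everywhere and
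\[\Big\|\sum_{j\leq m}\xi_ju_j(\xi_1,\dots,\xi_{j-1})\Big\|\leq2,\qquad m\leq n,\quad \xi\in\{-1,1\}^n.\]
\end{thm}

\section{Shortcut Laakso spaces}

Fix $s\in(2,\infty)$ for the rest of the article.

\subsection{Digits, wormholes and blocks}
Let $\nu$ be the uniform product probability measure on $\Sigma:=\{-1,1\}^\N$.
Let $\mu$ be the product of Lebesgue measure and $\nu$ on $\Omega:=[0,1]\times\Sigma$.
For $x=(t,w)\in\Omega$, we call $h(x):=t$ the \emph{height} of $x$ and $w_i$ its $i$-th \emph{digit}.
The map $\sigma_i$ changes the sign of the $i$-th digit.

The index $i$ has \emph{level} $\ell(i):=\lceil i/(s-1)\rceil$.
Exactly $\lfloor(s-1)n\rfloor$ indices have level at most $n$, and each level contains between $1$ and $s$ indices.
The \emph{$n$-cylinder} $[w]_n\subseteq\Sigma$ consists of the sequences which agree with $w$ in all digits of level at most $n$.
Thus $\nu([w]_n)\sim2^{-(s-1)n}$.

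Let $W_n$ be the set of odd multiples of $2^{-n}$ in $[0,1]$, the \emph{wormhole heights} of level $n$, and put
\[\rho_i(t):=\dist(t,W_{\ell(i)})\leq2^{-\ell(i)}.\]
One should think of $(t,w)\mapsto(t,(w_i\rho_i(t))_i)$ as a Laakso space placed in $c_0$, in which changing the $i$-th digit costs $2\rho_i(t)$.
We are going to lower this cost for a sparse set of digits.

Set $N_0:=0$, $r_0:=1$ and, for $k\in\N$,
\[m_k:=2+\lfloor s^{-1}\log_2k\rfloor,\qquad N_k:=N_{k-1}+m_k,\qquad \eta_k:=2^{-m_k},\qquad r_k:=2^{-N_k}.\]
Then $r_k=\eta_kr_{k-1}\leq r_{k-1}/4$ and $\eta_k\sim k^{-1/s}$.
The \emph{$k$-th block} consists of the indices with level in $(N_{k-1},N_k]$.
Its least element $i_k$ is called \emph{special}.
The others are called \emph{ordinary}, and form a set $O_k$.
Note that
\[W_{\ell(i_k)}=r_{k-1}(\Z+\tfrac12)\cap[0,1].\]
The shortcuts of the $k$-th block will lie at the heights
\[T_k:=r_{k-1}(\Z+\tfrac14)\cap[0,1].\]

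\subsection{The space}
\begin{defn}
For $x=(t,w)\in\Omega$, let
\begin{align*}
\lambda_k(x)&:=\max\Big\{r_k,\ \dist(t,T_k),\ \max_{j\in O_k}\big(-w_j\rho_j(t)\big)\Big\},\\
\phi_i(x)&:=\begin{cases}\rho_i(t)&\text{if $i$ is ordinary},\\ \min\{\rho_i(t),\lambda_k(x)\}&\text{if }i=i_k.\end{cases}
\end{align*}
Define $\pi\colon\Omega\to c_0$ by $\pi_0(x):=t$ and $\pi_i(x):=w_i\phi_i(x)$ for $i\in\N$.
Our space is $\sqL:=\pi(\Omega)$, with the distance of $c_0$ and the measure $\pi_\#\mu$.
\end{defn}

The coordinates are continuous and $|\pi_i|\leq2^{-\ell(i)}$, so $\sqL$ is compact, of diameter $1$.
At non-dyadic heights the digits are the signs of the coordinates, so $\pi$ is an isomorphism of measure spaces modulo null sets.
We therefore work on $\Omega$, with the pseudo-distance $d(x,y):=\|\pi(x)-\pi(y)\|_\infty$, and identify Lipschitz maps on $(\Omega,d)$ with Lipschitz maps on $\sqL$.

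Observe that each $\phi_{i_k}$ is a $1$-Lipschitz function, for the supremum norm, of the height and the ordinary coordinates of $\pi$.
For $x=(t,w)$ and $y=(t',w')$, the definition gives
\begin{align}
d(x,y)&=|t-t'|&&\text{if }w=w',\label{eq:lines}\\
d(x,\sigma_ix)&=0&&\text{if }t\in W_{\ell(i)},\label{eq:wormhole}\\
\phi_i(x)&\leq d(x,y)&&\text{if }w_i\neq w_i'.\label{eq:lower}
\end{align}

\begin{lemma}\label{lemma:diam}
Let $A\subseteq\Omega$ and $r>0$.
Suppose that $\diam h(A)\leq2r$, and that $\inf_A\phi_i\leq r$ whenever the $i$-th digit is not constant on $A$.
Then $\diam A\leq14r$.
\end{lemma}
\begin{proof}
If $\phi_i$ oscillates by at most $\delta$ on $A$, then $\pi_i$ oscillates by at most $2(r+\delta)$.
Indeed, either the $i$-th digit is constant on $A$, or $|\pi_i|\leq r+\delta$ on $A$.
For ordinary $i$ we may take $\delta=2r$, so the ordinary coordinates oscillate by at most $6r$.
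For special $i$ we may then take $\delta=6r$.
\end{proof}

In particular, $\diam(\{t\}\times[w]_n)\leq14\cdot2^{-n}$.

\begin{defn}
A \emph{shortcut} of the $k$-th block is a set of the form
\[S=\{a\}\times\{w'\in[w]_{N_{k-1}}\colon w'_j=1\text{ for all }j\in O_k\},\qquad a\in T_k,\ w\in\Sigma.\]
These sets form a finite family $\calJ_k$.
The digit $i_k$ splits $S$ into two \emph{ends}.
They are exchanged by $\sigma_{i_k}$, and each is the product of $\{a\}$ with an $N_k$-cylinder.
\end{defn}

On $S\in\calJ_k$ we have $\lambda_k=r_k$, so Lemma \ref{lemma:diam} gives
\begin{equation}\label{eq:diamS}
\diam S\leq14r_k.
\end{equation}

\subsection{Boxes}
For $x=(t,w)$ and $0<r\leq1$, let $I:=[t-r,t+r]\cap[0,1]$ and
\begin{align*}
P(x,r)&:=I\times\{w'\colon w_i'=w_i\text{ whenever }\rho_i(t)>r\},\\
Q(x,r)&:=I\times\{w'\colon w_i'=w_i\text{ whenever }\phi_i(x)>r\}.
\end{align*}
Since $\phi_i\leq\rho_i$, we have $P(x,r)\subseteq Q(x,r)$.
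These boxes play the role of balls before and after the shortcuts are added.

\begin{prop}\label{prop:boxes}
Let $x=(t,w)$, $0<r\leq1$, $P:=P(x,r)$ and $Q:=Q(x,r)$.
\begin{enumerate}[(a)]
\item Either $Q=P$, or there are $k$ with $r_k\leq r$ and $S\in\calJ_k$ such that $Q=P\cup P'$, where $P':=P(\sigma_{i_k}x,r)$, and each of $P,P'$ contains an end of $S$.
\item $\sum_{i\colon\phi_i(x)\leq r}\phi_i(x)\lesssim r$ and $\mu(P)\sim\mu(Q)\sim r^s$.
\item $B(x,r)\subseteq Q\subseteq B(x,14r)$.
\end{enumerate}
In particular, $\sqL$ is $s$-ADR.
\end{prop}
\begin{proof}
(a) If $Q\neq P$, some index satisfies $\phi_i(x)\leq r<\rho_i(t)$.
It must be special, say $i=i_k$, and
\[r_k\leq\lambda_k(x)\leq r<\rho_{i_k}(t)\leq r_{k-1}/2.\]
These inequalities determine $k$, so $Q=P\cup\sigma_{i_k}P=P\cup P'$.
Since $\lambda_k(x)\leq r$, the interval $I$ contains some $a\in T_k$, and each $j\in O_k$ has $w_j=1$ or $\rho_j(t)\leq r$.
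Also $\rho_j(t)\leq r_k\leq r$ whenever $\ell(j)>N_k$.
Hence $P$ contains one end of the shortcut determined by $a$ and $w$, and $P'$ contains the other.

(b) If $n<n'$, then $\dist(W_n,W_{n'})\geq2^{-n'}$.
So at most one level $n$ has both $2^{-n}>2r$ and $\dist(t,W_n)\leq r$.
Moreover, only one level can satisfy $r<2^{-n}\leq2r$.
Together with the proof of (a), this shows that each of the sets $\{i\colon\rho_i(t)\leq r\}$ and $\{i\colon\phi_i(x)\leq r\}$ consists of all $i$ with $2^{-\ell(i)}\leq r$ and at most $2s+1$ other indices.
The first estimate follows by summing a geometric series.
For the second, note that $r\leq|I|\leq2r$ and that each box fixes $(s-1)\log_2(1/r)+O(1)$ digits.

(c) The first inclusion follows from \eqref{eq:lower}, and the second from Lemma \ref{lemma:diam}.
\end{proof}

\section{Quantitative differentiation}

In this section we prove item (ii) of Theorem \ref{thm:main}, in the following form.

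\begin{thm}\label{thm:LDS}
Let $Y$ be $q$-uniformly convex, $2\leq q<s$.
Then $\sqL$ is a $Y$-LDS with the single chart $(\sqL,h)$.
\end{thm}

Throughout the section, $Y$ has RNP and $f\colon\sqL\to Y$ is $1$-Lipschitz.
By \eqref{eq:lines} and Fubini's theorem, the derivative $g:=\partial_tf$ exists $\mu$-a.e.\ and $\|g\|\leq1$.
It is strongly measurable, being an a.e.\ limit of continuous maps.
For a bounded strongly measurable $u\colon\Omega\to Y$, set
\[\E_nu(t,w):=\frac1{\nu([w]_n)}\int_{[w]_n}u(t,w')\dd\nu(w').\]
The operators $\E_n$ are the conditional expectations of a filtration of $\Omega$.
They commute with composition by each $\sigma_i$ and, on Lipschitz maps, with $\partial_t$.

\subsection{Oscillation between shortcuts}
The first step holds for every target with RNP.

\begin{lemma}\label{lemma:osc}
For a.e.\ $x$, the map $F:=f-g(x)h$ satisfies $\diam F(P)=o(r)$ as $r\to0$, uniformly over the boxes $P=P(y,r)$ contained in $Q(x,r)$.
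\end{lemma}
\begin{proof}
Let $x$ be a Lebesgue point of $g$, so that $F$ is $2$-Lipschitz.
Fix $\epsilon\in(0,1)$ and choose $n$ with $\epsilon r/2<2^{-n}\leq\epsilon r$.
Then $P$ is a finite disjoint union of sets $I\times C$, where $C$ is an $n$-cylinder.
To each of them we associate the curve
\[\gamma_C(t):=\frac1{\nu(C)}\int_CF(t,w)\dd\nu(w),\qquad t\in I.\]
Its length is at most $\nu(C)^{-1}\int_{I\times C}\|g-g(x)\|\dd\mu$.
Every point of $F(P)$ is within $28\cdot2^{-n}$ of one of these curves.

Any two of our cylinders are related by a sequence of flips $\sigma_i$ with $\rho_i(h(y))\leq r$.
For such $i$ the interval $I$ contains a point of $W_{\ell(i)}$, at which $\gamma_C$ and $\gamma_{\sigma_iC}$ agree by \eqref{eq:wormhole}.
So the union of the curves is connected, and its diameter is at most the sum of their lengths.
Therefore
\[\diam F(P)\lesssim\epsilon r+(\epsilon r)^{1-s}\int_{B(x,14r)}\|g-g(x)\|\dd\mu=\epsilon r+\epsilon^{1-s}o(r).\]
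Let $r\to0$ and then $\epsilon\to0$.
\end{proof}

\subsection{Jumps across shortcuts}
The \emph{jump} of $f$ across $S\in\calJ_k$ is the distance between its averages over the two ends,
\[J(S):=\|\E_{N_k}f(p)-\E_{N_k}f(\sigma_{i_k}p)\|,\qquad p\in S.\]
The following estimate replaces the quantitative differentiation theorem of \cite{BW25}.

\begin{thm}\label{thm:jumps}
If $Y$ is $q$-uniformly convex and $2\leq q<s$, then
\[\sum_{k\in\N}\sum_{S\in\calJ_k}\Big(\frac{J(S)}{r_k}\Big)^qr_k^s<\infty.\]
\end{thm}
\begin{proof}
Let $D_k:=\E_{N_k}g-\E_{N_{k-1}}g$.
Fix $S\in\calJ_k$ and $(a,w)\in S$, and write
\[\sigma:=\sigma_{i_k},\qquad n_0:=N_{k-1}+2,\qquad u:=f-f\circ\sigma,\qquad u_n(t):=\E_nu(t,w).\]
Recall that $n_0\leq N_k$ and $a\in2^{-n_0}(4\Z+1)$.

For $n_0<n\leq N_k$, the height $a+2^{-n}$ belongs to $W_n$.
By \eqref{eq:wormhole}, at this height $u$ does not depend on the digits of level $n$, so $u_n(a+2^{-n})=u_{n-1}(a+2^{-n})$.
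The height $a+2^{-n_0}$ belongs to $W_{\ell(i_k)}$, so $u_{n_0}(a+2^{-n_0})=0$.
Starting from $a$, we follow $u_{N_k}$ up to $a+2^{-N_k}$, then $u_{N_k-1}$ up to $a+2^{1-N_k}$, and so on until $a+2^{-n_0}$.
This gives
\begin{equation}\label{eq:path}
J(S)=\|u_{N_k}(a)\|\leq\sum_{n=n_0}^{N_k}\int_a^{a+2^{-n}}\|u_n'(t)\|\dd t.
\end{equation}

Since $\E_{N_{k-1}}g$ does not depend on the digit $i_k$, for $n_0\leq n\leq N_k$ and a.e.\ $t$ we have
\[u_n'(t)=\E_n(g-g\circ\sigma)(t,w)=\E_n(D_k-D_k\circ\sigma)(t,w).\]
The set $A_n:=[a,a+2^{-n}]\times[w]_n$ has measure $\sim2^{-sn}$ and lies in the $\sigma$-invariant set $R_S:=[a,a+2^{-n_0}]\times[w]_{N_{k-1}}$.
By H\"older's inequality,
\[\int_a^{a+2^{-n}}\|u_n'(t)\|\dd t\leq\frac{2^{-n}}{\mu(A_n)}\int_{A_n}\|D_k-D_k\circ\sigma\|\dd\mu\lesssim2^{n(s/q-1)}\|D_k\|_{L^q(R_S)}.\]
As $q<s$, the sum of these bounds over $n\leq N_k$ is comparable to its last term.
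Hence \eqref{eq:path} yields
\[J(S)^qr_k^{s-q}\lesssim\int_{R_S}\|D_k\|^q\dd\mu.\]
For fixed $k$ the sets $R_S$, $S\in\calJ_k$, are disjoint.
The sum in the statement is therefore at most a constant multiple of $\sum_k\|D_k\|_{L^q}^q$, which is finite by Lemma \ref{lemma:Pisier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LDS}]
For $M\in\N$ and $S\in\calJ_k$, \eqref{eq:diamS} gives $\mu(B(S,Mr_k))\lesssim M^sr_k^s$.
By Theorem \ref{thm:jumps}, these measures have a finite sum over the shortcuts with $J(S)\geq r_k/M$.
The first Borel-Cantelli lemma shows that, for a.e.\ $x$ and every $M\in\N$, only finitely many pairs $(k,S)$ with $S\in\calJ_k$ satisfy
\begin{equation}\label{eq:bad}
J(S)\geq r_k/M\qquad\text{and}\qquad d(x,S)\leq Mr_k.
\end{equation}
Fix such an $x$ at which Lemma \ref{lemma:osc} also holds, and let $F:=f-g(x)h$.
We claim that $\diam F(Q(x,r))=o(r)$.

For the radii with $Q(x,r)=P(x,r)$, this is Lemma \ref{lemma:osc}.
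For the others, take $k,S,P,P'$ from Proposition \ref{prop:boxes}(a).
The averages of $F$ over the ends of $S$ lie in the closed convex hulls of $F(P)$ and $F(P')$.
They are at distance $J(S)$, because $h$ is constant on $S$.
Hence
\[\diam F(Q(x,r))\leq\diam F(P)+\diam F(P')+J(S)=o(r)+J(S).\]
Suppose that $J(S)\geq\epsilon r$ for some $\epsilon>0$ and a sequence of such radii $r\to0$.
Since $r_k\leq r$, we have $k\to\infty$ and $J(S)\geq\epsilon r_k$.
By \eqref{eq:diamS} we also have $\epsilon r\leq J(S)\leq14r_k$, so $d(x,S)\leq14r\leq196r_k/\epsilon$.
Thus \eqref{eq:bad} holds infinitely often for a fixed $M$, a contradiction.

This proves the claim, and so $\Lip(f-g(x)h;x)=0$ by Proposition \ref{prop:boxes}(c).
The differential is unique, since $\Lip(vh;x)=\|v\|$ for $v\in Y$ by \eqref{eq:lines}.
\end{proof}

\section{Almost nowhere differentiable Lipschitz maps}

In this section we prove items (i), (iii) and (iv) of Theorem \ref{thm:main}.
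All three come from the following statement.

\begin{prop}\label{prop:bad}
Let $Y=\ell_q$ with $s<q<\infty$, or let $Y$ be non-superreflexive.
There is a Lipschitz map $f\colon\sqL\to Y$ such that, at a.e.\ $x$, we have $\Lip(f-vh;x)>0$ for all $v\in Y$.
\end{prop}

The target enters only through the next lemma.

\begin{lemma}\label{lemma:martingale}
For $Y$ as in Proposition \ref{prop:bad}, there are $c,M>0$ and maps $z_k\colon\{-1,1\}^{k-1}\to Y$, $k\in\N$, with $c\eta_k\leq\|z_k\|\leq\eta_k$ everywhere and
\[\Big\|\sum_{k\leq n}\xi_kz_k(\xi_1,\dots,\xi_{k-1})\Big\|\leq M,\qquad n\in\N,\quad\xi\in\{-1,1\}^\N.\]
\end{lemma}
\begin{proof}
In $\ell_q$, take $z_k:=\eta_ke_k$ and use $\sum_k\eta_k^q<\infty$.
Suppose $Y$ is non-superreflexive.
For each $m\geq2$, the set $\{k\colon m_k=m\}$ is a finite interval $\{k_0+1,\dots,k_0+n\}$.
With $u_1,\dots,u_n$ from Theorem \ref{thm:James}, put $z_{k_0+j}:=2^{-m}u_j(\xi_{k_0+1},\dots,\xi_{k_0+j-1})$.
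This interval contributes at most $2^{1-m}$ to any partial sum, so we may take $M=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bad}]
Let $\tau_k(t):=\dist(t,\frac12r_{k-1}\Z)$, with right derivative $\tau_k'\in\{-1,1\}$.
Put $\xi_k(t,w):=w_{i_k}\tau_k'(t)$ and
\[f_k(t,w):=w_{i_k}\tau_k(t)\,z_k\big(\xi_1(t,w),\dots,\xi_{k-1}(t,w)\big),\qquad f:=\sum_{k\in\N}f_k.\]
As functions of $t$, the signs $\xi_1,\dots,\xi_{k-1}$ can jump only on $r_{k-1}\Z$, where $\tau_k$ vanishes.
So $f_k$ is continuous, and piecewise affine in $t$ with slope $\xi_kz_k$.
Also $\|f_k\|\leq\eta_kr_{k-1}/4=r_k/4$.
By Lemma \ref{lemma:martingale}, $f$ is continuous on $\Omega$ and $M$-Lipschitz in $t$.

We first show that $f$ is Lipschitz with respect to $d$.
It does not depend on the ordinary digits.
The flip $\sigma_{i_k}$ affects only the terms $f_j$ with $j\geq k$.
Their sum has norm at most $r_k/2$ and vanishes at the heights in $W_{\ell(i_k)}$.
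Hence, for all $t$ and $w$,
\[\|f(t,w)-f(t,\sigma_{i_k}w)\|\leq\min\{r_k,2M\rho_{i_k}(t)\}.\]
The right hand side is $\lesssim\phi_{i_k}(x)$ for every $x$ of height $t$.
Now let $d(x,y)\leq r$, where $0<r\leq1$.
Change the digits of $x$ into those of $y$ one at a time, pass to the limit by continuity, and then change the height.
By \eqref{eq:lower} and Proposition \ref{prop:boxes}(b),
\[\|f(x)-f(y)\|\lesssim r+\sum_{i\colon\phi_i(x)\leq r}\phi_i(x)\lesssim r.\]

Next, if $a\in T_k$, then $\tau_k(a)=r_{k-1}/4$ and $\tau_j(a)=0$ for $j>k$.
Consequently
\begin{equation}\label{eq:separates}
\|f(p)-f(\sigma_{i_k}p)\|\geq cr_k/2,\qquad p\in S\in\calJ_k.
\end{equation}
Consider the events
\[G_k:=\{(t,w)\colon t\in T_k+[0,r_k)\text{ and }w_j=1\text{ for all }j\in O_k\}.\]
The condition on $t$ says that its binary digits in the places $N_{k-1}+1,\dots,N_k$ are $0,1,0,\dots,0$.
So the events $G_k$ are independent.
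Since $\#O_k=(s-1)m_k+O(1)$, we have
\[\mu(G_k)=\eta_k2^{-\#O_k}\sim\eta_k^s\sim1/k.\]
By the second Borel-Cantelli lemma, a.e.\ $x$ belongs to infinitely many $G_k$.
If $x\in G_k$, then $x$ is within $r_k$ of a point $p$ of a shortcut in $\calJ_k$.
The points $p$ and $\sigma_{i_k}p$ have the same height and, by \eqref{eq:diamS}, lie in $B(x,15r_k)$.
Thus \eqref{eq:separates} gives $\Lip(f-vh;x)\geq c/60$ for every $v\in Y$.
\end{proof}

Passing to a subset or changing the chart does not help.

\begin{corol}\label{corol:bad}
Let $f$ be as in Proposition \ref{prop:bad}, $U\subseteq\sqL$ measurable and $\varphi\colon U\to\R^n$ Lipschitz, $n\geq0$.
At a.e.\ $x\in U$, no linear $D\colon\R^n\to Y$ satisfies $\Lip(f|_U-D\circ\varphi;x)=0$.
\end{corol}
\begin{proof}
Extend $\varphi$ to a Lipschitz map on $\sqL$.
By Theorem \ref{thm:LDS} with target $\R$, at a.e.\ $x$ there is $b\in\R^n$ with $\Lip(\varphi-bh;x)=0$.
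If $D$ is as in the statement, then $F:=f-D(b)h$ satisfies $\Lip(F|_U;x)=0$.
At a density point $x$ of $U$, Ahlfors-David regularity gives $d(y,U)=o(d(x,y))$ as $y\to x$.
Since $F$ is Lipschitz, it follows that $\Lip(F;x)=0$.
By Proposition \ref{prop:bad}, this happens only on a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i), (iii) and (iv)]
A subset of positive measure which is a $Y$-LDS has a chart of positive measure.
For $Y$ as in (iii) or (iv), this contradicts Corollary \ref{corol:bad}.

For (i), suppose that $\mu(E)>0$ and that $\iota$ is a biLipschitz embedding of $E$ into a PI space $(Z,d_Z,\omega)$ with $\iota_\#(\mu|_E)\ll\omega$.
Take $q>s$ and $f\colon\sqL\to\ell_q$ from Proposition \ref{prop:bad}.
By Theorem \ref{thm:LN}, $f\circ\iota^{-1}$ has a Lipschitz extension to $Z$, which is differentiable $\omega$-a.e.\ by Theorem \ref{thm:CK}.
By absolute continuity, there are a chart map $\psi$ of $Z$ and a Borel set $V$, on which the extension is differentiable with respect to $\psi$, such that $U:=\iota^{-1}(V)$ has positive measure.
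Then $U$ and $\varphi:=\psi\circ\iota|_U$ contradict Corollary \ref{corol:bad}.
\end{proof}

\section{Lipschitz dimension and biLipschitz embeddability}

It remains to prove items (v) and (vi).
An \emph{$r$-chain} is a finite sequence whose consecutive points are at distance at most $r$.
The \emph{$r$-components} of a set are the classes of points joined by $r$-chains in that set.
A Lipschitz map $u\colon X\to\R^n$ is \emph{Lipschitz light} if the $r$-components of $u^{-1}(A)$ have diameter $\lesssim r$ whenever $\diam A\leq r$.
The least $n$ for which there is such a map is the \emph{Lipschitz dimension} of $X$.
The \emph{Nagata dimension} is the least $n$ such that, for every $r>0$, some cover of $X$ by sets of diameter $\lesssim r$ has at most $n+1$ members meeting any given set of diameter at most $r$.
If either dimension is $0$, then the $r$-components of $X$ have diameter $\lesssim r$ for all $r$.

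\begin{prop}\label{prop:dimension}
The map $h\colon\sqL\to\R$ is Lipschitz light.
The analytic, Nagata and Lipschitz dimensions of $\sqL$ equal $1$.
\end{prop}
\begin{proof}
Let $\diam I\leq r$ and let $A\subseteq\Omega$ be an $r$-component of $h^{-1}(I)$.
If the $i$-th digit is not constant on $A$, it changes at some step of an $r$-chain in $A$, and then $\inf_A\phi_i\leq r$ by \eqref{eq:lower}.
Lemma \ref{lemma:diam} gives $\diam A\leq14r$, so $h$ is Lipschitz light.

The $r$-components of the sets $h^{-1}([jr,(j+1)r))$, $j\in\Z$, cover $\sqL$, and a set of diameter at most $r$ meets at most two of them.
So the Nagata dimension is also at most $1$.
Neither dimension is $0$, since $\sqL$ contains a segment.
The analytic dimension is $1$ by Theorem \ref{thm:LDS}.
\end{proof}

The minimality in (v) rests on three standard facts about LDS.
Charts restrict to charts of measurable subsets; see \cite{BS13} and \cite[Lemma 2.10]{BL18}.
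In a complete LDS, almost every point of a $0$-dimensional chart is isolated \cite[Remark 4.10]{Bat15}.
If a complete LDS has a chart of positive measure and positive dimension, then it contains a biLipschitz image of a compact set $\Gamma\subseteq\R$ of positive Lebesgue measure \cite[Corollary 6.7]{Bat15}.

\begin{prop}
Let $X$ be a purely PI unrectifiable LDS of non-zero measure.
Then all its charts of positive measure have dimension at least $1$, and its Nagata and Lipschitz dimensions are at least $1$.
\end{prop}
\begin{proof}
A point is a PI space, so the measure has no atoms.
Given a chart of positive measure, restrict it to a compact subset $X'$ of positive measure.
The isolated points of $X'$ are countable, hence null, so the chart has dimension at least $1$.
Thus $X'$ contains a biLipschitz image of a set $\Gamma$ as above.
Near a density point, $\Gamma$ contains $r$-chains whose diameter is an arbitrarily large multiple of $r$.
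So neither the Nagata nor the Lipschitz dimension of $X$ is $0$.
\end{proof}

This proves (v).
By \cite[Theorem 1.7]{CK13}, a metric space with a Lipschitz light map to $\R$ has a biLipschitz embedding into some $L^1$ space.
Separable subspaces of $L^1$ spaces embed isometrically into $L^1([0,1])$ \cite[Fact 1.20]{Ost13}.
The first half of (vi) therefore follows from Proposition \ref{prop:dimension}.

For the second half, recall that a Lipschitz map is \emph{David-Semmes regular} if, for some $C$, the preimage of every ball of radius $r$ can be covered by $C$ balls of radius $Cr$.

\begin{prop}
Let $E\subseteq\sqL$ be measurable with $\mu(E)>0$ and let $Y$ have RNP.
Then no map $f\colon E\to Y$ is David-Semmes regular.
\end{prop}
\begin{proof}
Suppose $f$ is David-Semmes regular.
By Theorem \ref{thm:LN} and rescaling, we may assume that it is the restriction of a $1$-Lipschitz map $f\colon\sqL\to Y$.
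Choose a density point $x$ of $E$ at which Lemma \ref{lemma:osc} holds.
Fix $\epsilon\in(0,1)$ and consider the slab
\[A_r:=\{y\in P(x,r)\colon|h(y)-h(x)|\leq\epsilon r\}\subseteq B(x,14r),\]
which has measure $\sim\epsilon r^s$.
For all sufficiently small $r$, we have $\mu(A_r\cap E)\geq\mu(A_r)/2$ by density, and $f(A_r)\subseteq B(f(x),2\epsilon r)$ by Lemma \ref{lemma:osc}.
David-Semmes regularity and Ahlfors-David regularity then give
\[\epsilon r^s\lesssim\mu(A_r\cap E)\lesssim(\epsilon r)^s,\]
with constants independent of $\epsilon$.
Since $s>1$, this fails for small $\epsilon$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
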